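\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\usepackage{dsfont}
\usepackage{hyperref}

\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IS}{\mathbb S}
\newcommand{\IT}{\mathbb T}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\1}{\mathds{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\providecommand{\abs}[1]{\lvert#1\rvert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
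\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\title[Indistinguishable sceneries for Brownian motion]
{Indistinguishable sceneries for Brownian motion on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the scenery reconstruction problem on closed Riemannian
manifolds. It asks whether a function $f$ can be recovered from the
law of $(f(X_t))_{t\geq0}$, where $X$ is stationary Brownian motion.
The most one can hope to recover is the smallest Markov factor of $X$
through which $f$ factors. We show that this is impossible in every
dimension $n\geq3$. For explicit real analytic metrics on
$\IS^{n-2}\times\IS^2$, arbitrarily close to the product metric, there
are two smoothly bounded open sets whose indicator functions give the
same law and do not come from a common Markov factor. In every
dimension $n\geq5$ we find two non-congruent sets with the same law
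whose indicator functions do not factor through any proper Markov
factor.

In the positive direction, the law always determines the smallest
metric quotient of the manifold through which $f$ factors. Thus, the
observations determine the distances generated by a scenery, but in
general not the diffusion generated by it.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A particle moves at random through a colored space. An observer is
told the color at its position at all times, and nothing else. How
much can the observer learn about the coloring? This is the problem of
scenery reconstruction.

For random walk on $\IZ$ the problem has a long history, see Benjamini
and Kesten \cite{BK96}. Almost every random coloring can be
reconstructed, as first shown by Matzinger \cite{Mat99}, whereas
Lindenstrauss \cite{Lin99} found exceptional colorings which cannot.
On a finite graph one path reveals the law of the observed process, so
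that the question is whether this law determines the coloring. The
answer is positive for cycles by work of Howard \cite{How96}. Finite
abelian groups are studied by Finucane, Tamuz and Yaari \cite{FTY14},
and Gross and Grupel \cite{GG19} give counterexamples on hypercubes.

The continuous problem was taken up by Gross \cite{Gro20}. In allusion
to the question of Kac \cite{Kac66}, it asks whether Brownian motion
can feel the shape of a drum. Gross treats flat tori by Fourier
analysis. He shows, in particular, that Brownian motion with a drift
whose coordinates are rationally independent determines suitable open
sets up to translation. This leaves open what happens for Brownian
motion on a general closed manifold.

In that generality there is one evident obstruction. If the scenery is
pulled back along a map which sends Brownian motion to a Markov
process, then only the target of this map can matter. Riemannian
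coverings, projections of products and quotients by groups of
isometries are of this kind. The counterexamples of \cite{GG19} built
from locally biased functions have the same origin, as the color is
itself a Markov chain there. We call two sceneries \emph{equivalent} if
they come from one scenery on a common Markov factor. The
reconstruction problem then takes the following form:
\begin{quote}
\emph{Are two sceneries on a closed Riemannian manifold equivalent
whenever their observations along Brownian motion have the same law?}
\end{quote}

For arbitrary finite Markov chains the corresponding answer is
negative. This belongs to the identifiability problem of Blackwell and
Koopmans \cite{BK57}, see Gilbert \cite{Gil59}, and is related to the
difference between counting walks and counting trees in a graph
\cite{DGR18}. For finite chains, however, there is much room to
conjugate one transition matrix into another. Laplace--Beltrami
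operators are far more rigid. For instance, an order isomorphism which
intertwines two heat semigroups comes from an isometry, see Arendt
\cite{Are02} for domains and Arendt, Biegert and ter Elst \cite{ABE12}
for manifolds.

The main result of this article is that the answer to the above
question is nevertheless negative in every dimension $n\geq3$. We also
exhibit a quotient of the manifold which can always be recovered. The
material is arranged as follows.

Section \ref{sec-links} translates the problem into operator theory.
Two sceneries give the same law exactly if there is a bounded operator
which intertwines the heat semigroups and the two sceneries and which,
together with its adjoint, fixes the constants (Lemma \ref{law-link}).
Equivalence requires an intertwining order isomorphism between the
minimal Markov factors. By a result of Lenz, Schmidt and Wirth
\cite{LSW18}, such a map is, after normalization, multiplicative and
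measure preserving. It therefore preserves all moments of a function,
and this is how we will rule out its existence.

Section \ref{sec-metric} contains the positive part. The law of the
observations determines the smallest quotient with equidistant fibers
through which the scenery factors (Theorem \ref{thm-metric}). If this
quotient is the whole manifold, the scenery is determined up to
isometry (Corollary \ref{cor-asymmetric}). The proof uses the
description of metric neighborhoods by waves. This device comes from
the boundary control method of Belishev and Kurylev \cite{BK92} and
rests on the unique continuation theorem of Tataru \cite{Tat95}.

The counterexamples are constructed in Section \ref{sec-counter}
(Theorem \ref{thm-main}). The manifold is a product $B\times\IS^2$
with a sheared metric, and the sceneries depend only on the first
component. The shear gives this component a drift proportional to a
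spherical harmonic of degree two in the unobserved variable. The
distribution of the drift is not symmetric, and this prevents the two
signs of the drift from being equivalent. Yet a sign change on every
second even eigenspace of the sphere reverses the drift without
affecting the law of the observations. The operator doing so is
classical in harmonic analysis, and we recall it in Section
\ref{sec-sphere}.

In Section \ref{sec-generating} we remove the role of Markov factors
altogether. For $n\geq5$ we obtain two non-congruent sceneries with
the same law, for each of which the minimal Markov factor is the whole
manifold (Theorem \ref{thm-generating}). We do not obtain this
stronger form for $n=3,4$, and we do not classify all pairs of
sceneries with the same law.

\section{Sceneries and intertwining operators}\label{sec-links}

In this section we fix the setting and describe both equality in law
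and equivalence in terms of intertwining operators.

\medskip

All manifolds are smooth, closed, connected and Riemannian, and all
functions are real valued. A manifold $M$ carries its normalized
volume $m$, its Laplacian $\Delta\leq0$ and the heat semigroup
$T_t=e^{t\Delta}$ on $L^2(M)$. We write $(X_t)$ for the associated
diffusion with initial distribution $m$. A bounded function is
identified with the operator of multiplication by it whenever
convenient.

A \emph{scenery} is a bounded lower semicontinuous function
$f\colon M\lra\IR$ which is continuous at almost every point. This
covers continuous functions and indicator functions of open sets with
smooth boundary. Sceneries $f_i$ on $M_i$, $i\in\{1,2\}$, are called
\emph{indistinguishable} if the processes $(f_i(X^{(i)}_t))_{t\geq0}$
have the same finite-dimensional distributions. By the Markov
property, these distributions are encoded in the numbers
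\begin{equation}\label{eq-moments}
\langle \phi_0(f)T_{t_1}\phi_1(f)\cdots T_{t_k}\phi_k(f)1,1\rangle,
\end{equation}
where $t_j\geq0$ and the $\phi_j$ are bounded Borel functions on $\IR$.

\begin{definition}
A \emph{link} from $M_1$ to $M_2$ is a bounded operator
$V\colon L^2(M_1)\lra L^2(M_2)$ with
\[
V1=1,\qquad V^\ast1=1,\qquad VT^{(1)}_t=T^{(2)}_tV\quad(t\geq0).
\]
It \emph{matches} the functions $a_i\in L^\infty(M_i)$ if
$V(a_1u)=a_2Vu$ for all $u\in L^2(M_1)$.
\end{definition}

\begin{lemma}\label{matched}
Let $V$ be a link. The pairs matched by $V$ form a closed unital
subalgebra of $L^\infty(M_1)\times L^\infty(M_2)$. If $(a_1,a_2)$ is
matched, then so is $(\phi(a_1),\phi(a_2))$ for every bounded Borel
function $\phi$. Moreover, $a_2=Va_1$, $a_1=V^\ast a_2$, and $a_1$ and
$a_2$ have the same distribution.
\end{lemma}
\begin{proof}
The first statement is clear. It gives the second for polynomials
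$\phi$. Since matching is preserved under bounded pointwise limits,
the general case follows from the monotone class theorem. Taking
adjoints we see that $V^\ast$ matches $(a_2,a_1)$. The choice $u=1$
now gives $a_2=Va_1$ and $a_1=V^\ast a_2$. Finally,
\[
\int\phi(a_2)\,dm_2=\langle V\phi(a_1),1\rangle
=\langle\phi(a_1),V^\ast1\rangle=\int\phi(a_1)\,dm_1.\qedhere
\]
\end{proof}

The next lemma is the usual uniqueness statement for cyclic
representations.

\begin{lemma}[Equality in law as intertwining]\label{law-link}
Two sceneries are indistinguishable if and only if they are matched by
a link.
\end{lemma}
\begin{proof}
For a formal linear combination $w$ of words in the letters $T_t$ and
$\phi(f)$, let $w_i$ be the corresponding operator on $L^2(M_i)$. In
view of \eqref{eq-moments}, the sceneries are indistinguishable if and
only if $\langle w_11,1\rangle=\langle w_21,1\rangle$ for all $w$.

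If $V$ is a link matching the sceneries, then $Vw_1=w_2V$ by Lemma
\ref{matched}, and hence
$\langle w_21,1\rangle=\langle Vw_11,1\rangle=\langle w_11,1\rangle$.

Conversely, assume that these numbers agree. All letters are
self-adjoint, so that $\|w_i1\|^2=\langle w_i^\ast w_i1,1\rangle$ does
not depend on $i$. Thus, $w_11\mapsto w_21$ extends to a unitary
between the closures $H_i$ of the spaces $\{w_i1\}$. The space $H_i$
contains $1$ and reduces every letter. Extending the unitary by zero
on $H_1^\perp$, we obtain the desired link.
\end{proof}

We now come to Markov factors. A sub-$\sigma$-algebra $\F$ of the
Lebesgue sets of $M$ containing all null sets is called a \emph{Markov
factor} if $T_tL^2(\F)\subset L^2(\F)$ for all $t\geq0$. Intersections
of Markov factors are Markov factors. Hence, there is a smallest one,
denoted by $\F_f$, for which a given scenery $f$ is measurable. We
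call $f$ \emph{generating} if $\F_f$ contains all Lebesgue sets.

An \emph{order isomorphism} between $L^2$-spaces is a linear bijection
$W$ such that $Wu\geq0$ holds exactly if $u\geq0$.

\begin{definition}
Sceneries $f_i$ on $M_i$ are \emph{equivalent} if there is an order
isomorphism $W\colon L^2(\F_{f_1})\lra L^2(\F_{f_2})$ such that
$WT_t^{(1)}u=T_t^{(2)}Wu$ and $W(f_1u)=f_2Wu$ for all
$u\in L^2(\F_{f_1})$ and $t\geq0$.
\end{definition}

\begin{example}\label{ex-factor}
Let $N$ be a probability space with a Markovian semigroup $(S_t)$, and
let $p_i\colon M_i\lra N$ be measure preserving maps with
$T_t^{(i)}(u\circ p_i)=(S_tu)\circ p_i$. If $f_i=h\circ p_i$ for one
function $h$ on $N$, then composition with $p_i$ identifies
$L^2(\F_h)$ with $L^2(\F_{f_i})$. So, $f_1$ and $f_2$ are equivalent.
In particular, this holds if they differ by an isometry.
\end{example}

We use the following result, see \cite{LSW18}, Proposition 1.1 and
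Corollary 2.9. An order isomorphism which intertwines two irreducible
recurrent symmetric Markovian semigroups on $\sigma$-finite standard
Borel spaces has the form $u\mapsto c\cdot(u\circ\tau)$. Here, $c>0$
is a constant, and $\tau$ is an almost everywhere invertible map which
preserves the measures up to a constant factor.

\begin{proposition}[Normalization of an equivalence]\label{normalized}
If $f_1$ and $f_2$ are equivalent, then $W$ can be chosen to be
unitary, to fix $1$, to preserve integrals and to be multiplicative on
bounded functions. With the orthogonal projection $P$ onto
$L^2(\F_{f_1})$, the operator $WP$ is then a link matching $f_1$ and
$f_2$. In particular, equivalent sceneries are indistinguishable.
\end{proposition}
\begin{proof}
Up to null sets $\F_{f_i}$ is countably generated, so that
$L^2(\F_{f_i})$ is the $L^2$-space of a standard Borel probability
space. The restricted semigroup is irreducible because $M_i$ is
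connected. It is recurrent because it fixes $1\in L^2$. By the quoted
result, a multiple of $W$ is the composition with an isomorphism of
probability spaces. This gives the first statement. The space
$L^2(\F_{f_1})$ is invariant under the self-adjoint operators
$T_t^{(1)}$ and $f_1$. Hence, $P$ commutes with them, and the remaining
statements follow.
\end{proof}

From now on every equivalence $W$ is normalized in this way.

\section{The metric quotient}\label{sec-metric}

In this section we show that links respect distance functions. As a
consequence, indistinguishable sceneries have the same metric quotient
(Theorem \ref{thm-metric}). The same argument provides the test for
equivalence used later on (Lemma \ref{test}).

\medskip

For an open set $O\subset M$ let $d_O$ be the distance to $O$, with
the convention $d_\emptyset=0$. We need the global form of Tataru's
theorem, see \cite{Tat95} and \cite{KKL01}, Chapter 3: if $O$ is open
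and non-empty and a smooth solution of $\partial_t^2w=\Delta w$
vanishes on $(-r,r)\times O$, then $w(0,\cdot)$ vanishes on
$\{d_O<r\}$. For $u\in L^2(M)$ it follows that
\begin{equation}\label{eq-wave}
\1_{\{d_O<r\}}u=0\quad\Longleftrightarrow\quad
\1_O\cos(t\sqrt{-\Delta})u=0\ \text{ for all }\abs{t}<r.
\end{equation}
Indeed, the implication from left to right is finite speed of
propagation. For the converse, convolve $\cos(t\sqrt{-\Delta})u$ in
time with a mollifier supported in $(-\delta,\delta)$. This gives a
smooth solution vanishing on $(-r+\delta,r-\delta)\times O$, whose
value at $t=0$ tends to $u$ as $\delta\to0$.

\begin{lemma}[Links respect distances]\label{distances}
Let $O_i\subset M_i$ be open. A link which matches $\1_{O_1}$ and
$\1_{O_2}$ also matches $d_{O_1}$ and $d_{O_2}$.
\end{lemma}
\begin{proof}
The two sets have the same measure by Lemma \ref{matched}, so we can
assume that both are non-empty. The link $V$ maps eigenfunctions of
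$\Delta_1$ to eigenfunctions of $\Delta_2$ with the same eigenvalue or
to zero. Therefore,
\[
V\1_{O_1}\cos(t\sqrt{-\Delta_1})=\1_{O_2}\cos(t\sqrt{-\Delta_2})V.
\]
Fix $r>0$ and let $E_i$ be the multiplication by $\1_{\{d_{O_i}<r\}}$.
By \eqref{eq-wave}, $V$ maps $\ker E_1$ into $\ker E_2$, that is,
$E_2V=E_2VE_1$. The same reasoning for $V^\ast$ gives $VE_1=E_2VE_1$.
Hence, $VE_1=E_2V$. It remains to integrate, using
$d_O=\int_0^\infty(1-\1_{\{d_O<r\}})\,dr$.
\end{proof}

\begin{definition}
For a scenery $f$ on $M$, let $\D_f$ be the smallest closed unital
subalgebra of $C(M)$ which contains $d_{\{f>c\}}$ for all $c\in\IR$
and contains $d_{\{a>0\}}$ whenever it contains $a$. We call $f$
\emph{asymmetric} if $\D_f=C(M)$.
\end{definition}

By Gelfand theory there are a compact metrizable space $N_f$ and a
continuous surjection $p\colon M\lra N_f$ with
$\D_f=\{a\circ p\mid a\in C(N_f)\}$. Every open set $O\subset N_f$ has
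the form $\{a>0\}$, so that $d_{p^{-1}(O)}$ is constant on the fibers
of $p$. Letting $O$ shrink to a point, we find that the distance to
any one fiber is constant on every other fiber. Thus,
\[
\rho(y,y')=d\bigl(p^{-1}(y),p^{-1}(y')\bigr)
\]
is a metric on $N_f$. The map $p$ is $1$-Lipschitz for this metric,
which therefore induces the topology of $N_f$, and
$d_{p^{-1}(O)}=\rho(p(\cdot),O)$. Moreover, the function
\[
x\mapsto\sup\bigl\{c\mid \{f>c\}\neq\emptyset,\ d_{\{f>c\}}(x)=0\bigr\}
\]
has the form $\hat f\circ p$, and it agrees with $f$ at all points of
continuity of $f$. We call $(N_f,\rho,p_\#m,\hat f)$ the \emph{metric
quotient} of the scenery.

\begin{theorem}[The observations determine the metric
quotient]\label{thm-metric}
Let $f_i$ be indistinguishable sceneries on $M_i$, $i\in\{1,2\}$. Then
there is a measure preserving isometry $\tau$ from $N_{f_2}$ onto
$N_{f_1}$ with $\hat f_2=\hat f_1\circ\tau$.
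\end{theorem}
\begin{proof}
Let $V$ be a link matching the sceneries, and let $\mathcal G$ be the
set of pairs in $\D_{f_1}\times\D_{f_2}$ matched by $V$. This is a
closed unital algebra. The two components of a pair in $\mathcal G$
have the same distribution and hence the same supremum norm. So,
$\mathcal G$ is the graph of an isometric isomorphism between closed
subalgebras of $\D_{f_1}$ and $\D_{f_2}$.

By Lemma \ref{matched} and Lemma \ref{distances}, $\mathcal G$
contains the pairs $(d_{\{f_1>c\}},d_{\{f_2>c\}})$, and together with
$(a_1,a_2)$ it contains $(d_{\{a_1>0\}},d_{\{a_2>0\}})$. By
minimality, the two subalgebras are all of $\D_{f_1}$ and $\D_{f_2}$.
Thus, there is a homeomorphism $\tau\colon N_{f_2}\lra N_{f_1}$ with
\begin{equation}\label{eq-tau}
V(a\circ p_1)=a\circ\tau\circ p_2,\qquad a\in C(N_{f_1}).
\end{equation}
It preserves the measures by Lemma \ref{matched}. For non-empty open
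$O\subset N_{f_1}$, the matching of the distance functions reads
$\rho_1(\tau(y),O)=\rho_2(y,\tau^{-1}(O))$. Shrinking $O$ to a point
shows that $\tau$ is an isometry. Finally, $\hat f_i$ is expressed by
the matched functions $d_{\{f_i>c\}}$, and the sets $\{f_i>c\}$ are
empty for the same values of $c$. This gives
$\hat f_2=\hat f_1\circ\tau$.
\end{proof}

\begin{corollary}\label{cor-asymmetric}
If $f_1$ is asymmetric and $f_2$ is indistinguishable from $f_1$, then
the two sceneries are equivalent. If they live on the same Riemannian
manifold, then $f_2=f_1\circ\iota$ almost everywhere for an isometry
$\iota$.
\end{corollary}
\begin{proof}
Here $N_{f_1}=M_1$, and $\iota=\tau\circ p_2$ is a measure preserving
$1$-Lipschitz surjection from $M_2$ onto $M_1$. By \eqref{eq-tau} and
density, $Vu=u\circ\iota$ for all $u\in L^2(M_1)$. In particular,
$f_2=Vf_1=f_1\circ\iota$, and Example \ref{ex-factor} applies. A
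$1$-Lipschitz map from a compact metric space onto itself is an
isometry (\cite{BBI01}, Theorem 1.6.15).
\end{proof}

Asymmetric sceneries with two colors exist on every manifold.

\begin{lemma}\label{exist-asymmetric}
Every manifold $B$ of positive dimension contains an open set $D$ with
smooth boundary such that $\1_D$ is asymmetric.
\end{lemma}
\begin{proof}
There are distinct points $b_1,\dots,b_k$ such that the functions
$\delta_j=d(\cdot,b_j)$ separate the points of $B$. Indeed, near any
point the distances to $\dim B$ suitable points form a chart. Finitely
many such charts separate all pairs of distinct points in an open
neighborhood of the diagonal of $B\times B$. The remaining pairs form
a compact set, and finitely many further distance functions separate
them.

Choose $r_1>\dots>r_k>0$ below the injectivity radius and so small
that the balls $\{\delta_j<r_j\}$ have disjoint closures. Let $D$ be
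their union and $\D=\D_{\1_D}$. Then $\D$ contains $d_D$ and hence
\[
e=d_{\{d_D>0\}}=\sum_{j=1}^k(r_j-\delta_j)_+.
\]
As $s\nearrow r_1$, the functions $d_{\{e>s\}}\in\D$ converge
uniformly to $\delta_1$. So, $\D$ contains $\delta_1$ and
$e-(r_1-\delta_1)_+$. Repeating the argument, we find
$\delta_j\in\D$ for all $j$. The Stone--Weierstrass theorem gives
$\D=C(B)$.
\end{proof}

For a Riemannian submersion $\pi\colon M\lra B$ we define the
\emph{drift} of $a\in C^\infty(B)$ as
\[
\beta(a)=\Delta(a\circ\pi)-(\Delta_Ba)\circ\pi\in C^\infty(M).
\]

\begin{lemma}[Equivalences preserve the drift]\label{test}
Let $\pi\colon M\lra B$ be a Riemannian submersion, $F$ an asymmetric
scenery on $B$ and $f=F\circ\pi$.
\begin{enumerate}[(a)]
\item If $\sigma$ is an isometry of $B$ and $W$ is an equivalence from
$f$ to $F\circ\sigma\circ\pi$, then
\[
W(a\circ\pi)=a\circ\sigma\circ\pi\quad\text{ and }\quad
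W\beta(a)=\beta(a\circ\sigma)
\]
for all $a\in C^\infty(B)$.
\item The functions $a\circ\pi$ and $\beta(a)$ are $\F_f$-measurable
for all $a\in C^\infty(B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $V=WP$ be the link from Proposition \ref{normalized}, and let
$\mathcal A$ be the set of $a\in C(B)$ for which $V$ matches
$a\circ\pi$ and $a\circ\sigma\circ\pi$. This is a closed unital
algebra. The map $\pi$ is $1$-Lipschitz, and geodesics of $B$ have
horizontal lifts of the same length. Hence,
$d_{\pi^{-1}(O)}=d_O\circ\pi$ for open $O\subset B$, and the same
holds for $\sigma\circ\pi$. By Lemma \ref{matched} and Lemma
\ref{distances}, $\mathcal A$ therefore contains all $d_{\{F>c\}}$ and
is stable under $a\mapsto d_{\{a>0\}}$. As $F$ is asymmetric,
$\mathcal A=C(B)$.

In particular, $a\circ\pi=V^\ast(a\circ\sigma\circ\pi)$ lies in the
range $L^2(\F_f)$ of $V^\ast$, and the first identity holds. For
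smooth $a$ the function $\Delta(a\circ\pi)$ is the $L^2$-limit of
$t^{-1}(T_t-1)(a\circ\pi)$ as $t\to0$. So, it belongs to $L^2(\F_f)$
and is mapped by $W$ to $\Delta(a\circ\sigma\circ\pi)$. Since
$(\Delta_Ba)\circ\sigma=\Delta_B(a\circ\sigma)$, the second identity
follows.

(b) This is contained in the proof of (a), applied to $\sigma=\id$ and
$W=\id$.
\end{proof}

\section{A sign change on the sphere}\label{sec-sphere}

In this section we present the operator from which our links are
built. The facts on spherical harmonics used here can be found in
\cite{SW71}, Chapter IV.

\medskip

Let $S=\IS^2$ be the unit sphere with the coordinates $x_1,x_2$ and
$x_3=z$, and let $\mathcal H_\ell$ be the space of spherical harmonics
of degree $\ell$. Define the self-adjoint unitary $R$ on $L^2(S)$ by
\[
Ru=(-1)^{\lfloor\ell/2\rfloor}u,\qquad u\in\mathcal H_\ell.
\]
It fixes the constants and commutes with $\Delta_S$ and with the
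action of $O(3)$. In particular, it acts continuously on $C^\infty(S)$
and commutes with the rotation field
$K=x_1\partial_{x_2}-x_2\partial_{x_1}$.

For a quadratic form $q$ on $\IR^3$, restricted to $S$, consider the
first order operator
\[
A_qu=\Delta_S(qu)-q\Delta_Su
=2\langle\nabla q,\nabla u\rangle+(\Delta_Sq)u.
\]

\begin{lemma}[Anticommutation]\label{anticommute}
For every quadratic form $q$ one has $RA_q=-A_qR$ on $C^\infty(S)$.
\end{lemma}
\begin{proof}
Let $u\in\mathcal H_\ell$ and $v\in\mathcal H_k$. The product $qu$ is
the restriction of a homogeneous polynomial of degree $\ell+2$. Hence,
$\langle qu,v\rangle=0$ unless $k\leq\ell+2$ and $k-\ell$ is even. By
symmetry in $u$ and $v$, it vanishes unless $k-\ell\in\{-2,0,2\}$. Now,
\[
\langle A_qu,v\rangle=\bigl(\ell(\ell+1)-k(k+1)\bigr)\langle qu,v\rangle
\]
vanishes for $k=\ell$ as well. So, $A_q$ maps $\mathcal H_\ell$ into
$\mathcal H_{\ell-2}\oplus\mathcal H_{\ell+2}$, where $R$ has the
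opposite sign. This proves the identity on polynomials, and these are
dense in $C^\infty(S)$.
\end{proof}

\begin{remark}
The lemma is an elementary form of a known fact. The operator
$\frac12A_q$ is the Lie derivative of half-densities along $\nabla q$.
Together with the rotation fields, these operators give the action of
$\mathfrak{sl}(3,\IR)$ on $L^2(\RP^2)$. On even functions $R$
intertwines this action with its twist by $g\mapsto(g^{-1})^{T}$, and
thus it is an intertwining operator of the kind studied by Knapp and
Stein \cite{KS71}. Its signs are those of the Bochner--Hecke formula
for the Fourier transform.
\end{remark}

We will also use that $\Delta_S(z^2)=2-6z^2$ has a non-zero third
moment. As $z$ is uniformly distributed on $[-1,1]$, we have
\begin{equation}\label{eq-third}
\int_S(2-6z^2)^3\,dm_S
=8\Bigl(1-3+\frac{27}5-\frac{27}7\Bigr)=-\frac{128}{35}.
\end{equation}

On a product $B\times S$ we let $R$, $A_q$ and $K$ act in the second
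variable. Since $R$ commutes with $\Delta_B+\Delta_S$, it preserves
$C^\infty(B\times S)$. If $Z$ is a divergence free vector field on $B$
and $Y=\nabla q$, integration by parts with respect to the product
measure gives
\begin{equation}\label{eq-parts}
\int\bigl((Zu)(Yv)+(Yu)(Zv)\bigr)
=-\int\bigl(2YZu+(\Delta_Sq)Zu\bigr)v=-\int(ZA_qu)\,v
\end{equation}
for all $u,v\in C^\infty(B\times S)$.

\section{Indistinguishable sceneries in dimension at least
three}\label{sec-counter}

In this section we answer the question from the introduction (Theorem
\ref{thm-main}). We first construct a metric whose Laplacian contains
the operator $ZA_q$ from \eqref{eq-parts}, and then apply the results
of the two preceding sections.

\medskip

Let $B$ be a manifold with a divergence free vector field
$Z\not\equiv0$ and an isometry $\sigma$ such that
\[
\abs{Z}\leq1\quad\text{ and }\quad\sigma_\ast Z=-Z.
\]
For example, $B$ can be the unit sphere $\IS^{n-2}\subset\IR^{n-1}$,
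$n\geq3$, with $Z=b_1\partial_{b_2}-b_2\partial_{b_1}$ and the
reflection $\sigma$ in the hyperplane $b_2=0$.

Let $M=B\times S$, and let $\pi$ be the projection to $B$. Set $q=z^2$
and $Y=\nabla q$. Then
\[
\abs{Y}^2=4z^2(1-z^2)\leq1,\qquad\abs{K}^2=1-z^2,\qquad
\langle Y,K\rangle=0.
\]
For $0<\eps<1$ we define a metric $g_\eps$ on $M$ through its dual
\begin{equation}\label{eq-metric}
\abs{du}^2_{g_\eps}=\abs{d_Bu}^2+\abs{d_Su}^2+2\eps(Zu)(Yu)+\kappa(Ku)^2,
\qquad
\kappa=\frac{4\eps^2\abs{Z}^2z^2}{1-\eps^2\abs{Z}^2\abs{Y}^2}.
\end{equation}
The only purpose of the last term is to correct the volume.

\begin{lemma}\label{metric}
Formula \eqref{eq-metric} defines a smooth Riemannian metric whose
volume is the product volume. The map $\pi$ is a Riemannian
submersion, the rotations generated by $K$ are isometries, and
\begin{equation}\label{eq-laplace}
\Delta=\Delta_B+\Delta_S+\eps ZA_q+\kappa K^2.
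\end{equation}
\end{lemma}
\begin{proof}
All coefficients in \eqref{eq-metric} are smooth. At a given point put
$y=\eps\abs{Z}\abs{Y}<1$, and choose an orthonormal basis for the
product metric such that $Z$, $Y$ and $K$ are non-negative multiples
of its first three vectors. Since $1+\kappa\abs{K}^2=(1-y^2)^{-1}$,
the matrix of \eqref{eq-metric} is the direct sum of
\[
\begin{pmatrix}1&y\\y&1\end{pmatrix},\qquad\frac1{1-y^2}
\]
and an identity matrix. It is positive definite with determinant one.
This gives the first statement. Clearly,
$\abs{d(a\circ\pi)}_{g_\eps}=\abs{da}\circ\pi$, so that $\pi$ is a
Riemannian submersion. All terms in \eqref{eq-metric} are invariant
under the rotations. Finally, \eqref{eq-laplace} follows by
integration by parts from \eqref{eq-parts}, as $K$ is divergence free
and $K\kappa=0$.
\end{proof}

\begin{proposition}\label{same-law}
For every scenery $F$ on $B$, the sceneries $F\circ\pi$ and
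$F\circ\sigma\circ\pi$ on $(M,g_\eps)$ are indistinguishable.
\end{proposition}
\begin{proof}
Let $\Pi$ be the average over the rotations generated by $K$, and let
$Cu=u\circ(\sigma\times\id)$. The operators $C$, $R$ and $\Pi$ commute
with each other and preserve $C^\infty(M)$. They fix $1$, and so do
their adjoints. We claim that $V=CR\Pi$ is a link.

Write $L=\Delta_B+\Delta_S+\eps ZA_q$. The operator $C$ commutes with
$\Delta_B$, $\Delta_S$ and $A_q$, and it anticommutes with $Z$. The
operator $R$ commutes with $\Delta_B$, $\Delta_S$ and $Z$, and it
anticommutes with $A_q$ by Lemma \ref{anticommute}. Hence, $CR$
commutes with $L$. As the rotations are isometries and $K\Pi=0$, we
have $\Pi\Delta=\Delta\Pi=L\Pi$. On $C^\infty(M)$ this gives
\[
V\Delta=CRL\Pi=L\Pi CR=\Delta\Pi CR=\Delta V.
\]
Thus, $V$ preserves the eigenspaces of $\Delta$ and commutes with the
heat semigroup, which proves the claim.

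Both $R$ and $\Pi$ act in the second variable only. So, $V$ matches
$F\circ\pi$ and $F\circ\sigma\circ\pi$, and Lemma \ref{law-link}
completes the proof.
\end{proof}

\begin{proposition}\label{not-equivalent}
If $F$ is an asymmetric scenery on $B$, then $F\circ\pi$ and
$F\circ\sigma\circ\pi$ are not equivalent on $(M,g_\eps)$.
\end{proposition}
\begin{proof}
Choose $a\in C^\infty(B)$ such that $h=Za$ is not identically zero. By
\eqref{eq-laplace}, the drifts at $(b,x)\in B\times S$ are
\[
\beta(a)=\eps\,h(b)(2-6z^2),\qquad
\beta(a\circ\sigma)=-\eps\,h(\sigma(b))(2-6z^2).
\]
Assume that there is an equivalence $W$. It is multiplicative, so that
by Lemma \ref{test} it maps
\[
w=\eps\,h(b)^2(2-6z^2)\qquad\text{ to }\qquad
Ww=-\eps\,h(\sigma(b))^2(2-6z^2).
\]
As $m$ is the product measure, \eqref{eq-third} yields
\[
\int_Mw^3\,dm=-\frac{128}{35}\,\eps^3\int_Bh^6\,dm_B<0
\qquad\text{ and }\qquad\int_M(Ww)^3\,dm>0.
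\]
This is impossible, since $(Ww)^3=W(w^3)$ and $W$ preserves integrals.
\end{proof}

\begin{theorem}[Failure of reconstruction]\label{thm-main}
Let $n\geq3$. There are open sets
$\Omega_1,\Omega_2\subset\IS^{n-2}\times\IS^2$ with smooth boundary
and real analytic metrics $g_\eps$, $0<\eps<1$, which converge
smoothly to the standard product metric as $\eps\to0$, with the
following property. For every $g_\eps$ the sceneries $\1_{\Omega_1}$
and $\1_{\Omega_2}$ are indistinguishable and not equivalent. In
particular, they are neither related by an isometry nor pulled back
from one scenery on a common Markov factor.
\end{theorem}
\begin{proof}
Take $B=\IS^{n-2}$ with $Z$ and $\sigma$ as above. The coefficients in
\eqref{eq-metric} are then real analytic, also in $\eps$, and $\eps=0$
gives the product metric. With the set $D$ from Lemma
\ref{exist-asymmetric}, put $\Omega_1=D\times\IS^2$ and
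$\Omega_2=\sigma^{-1}(D)\times\IS^2$. Now apply Proposition
\ref{same-law}, Proposition \ref{not-equivalent} and Example
\ref{ex-factor}.
\end{proof}

\begin{example}
For $n=3$ let $r$ be the angle on $\IS^1$, let $(\theta,\psi)$ be
polar coordinates on $\IS^2$, and put $y=\eps\sin2\theta$. The metric
of the theorem is
\[
g_\eps=\frac{dr^2+2y\,dr\,d\theta+d\theta^2}{1-y^2}
+(1-y^2)\sin^2\theta\,d\psi^2.
\]
Along stationary Brownian motion the processes $r$ and $-r$ have the
same law. Their drifts are $\pm\eps(2-6\cos^2\theta)$, and these have
different distributions.
\end{example}

\begin{remark}
\begin{itemize}
\item For $n\geq4$ the manifolds in the theorem are simply connected.
\item The metric quotient of both sceneries is $B$, and the isometry
in Theorem \ref{thm-metric} is $\sigma$. The minimal Markov factor is
larger, because it also contains the drift by Lemma \ref{test}.
Theorem \ref{thm-main} shows that in Theorem \ref{thm-metric} the
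metric quotient cannot be replaced by the minimal Markov factor.
\end{itemize}
\end{remark}

\section{Generating sceneries}\label{sec-generating}

The sceneries of the previous section are invariant under a circle of
isometries and therefore not generating. One might expect
reconstruction to be possible at least for generating sceneries. In
this section we show that it is not (Theorem \ref{thm-generating}).
Using three quadratic forms instead of one, we can do without the
correction of the volume, and hence without the circle action.

\medskip

Let $n\geq5$, and let $B=\IT^{n-2}=\IR^{n-2}/2\pi\IZ^{n-2}$ be the
flat torus with the coordinate fields $\partial_j$ and the isometry
$\sigma(b)=-b$. For $j\in\{1,2,3\}$ set $q_j=x_jz$ and
$Y_j=\nabla q_j$. These objects, as well as $K$ and $R$, descend to
$\RP^2$, whose functions we regard as even functions on $S$.

For $\eps>0$ we equip $M=\IT^{n-2}\times\RP^2$ with the real analytic
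metric $g'_\eps$ given by
\begin{equation}\label{eq-metric5}
\abs{du}^2_{g'_\eps}=\sum_{j=1}^3(\partial_ju+\eps Y_ju)^2
+\sum_{j=4}^{n-2}(\partial_ju)^2+\abs{d_Su}^2.
\end{equation}
Again, $\pi$ denotes the projection to $B$.

\begin{lemma}\label{metric5}
The volume of $g'_\eps$ is the product volume, $\pi$ is a Riemannian
submersion, and
\begin{equation}\label{eq-laplace5}
\Delta=\Delta_B+(1+\eps^2)\Delta_S-\eps^2K^2
+\eps\sum_{j=1}^3\partial_jA_{q_j}.
\end{equation}
\end{lemma}
\begin{proof}
An orthonormal frame for $g'_\eps$ arises from one for the product
metric by adding the vertical vectors $\eps Y_j$ to $\partial_j$,
$j\leq3$. This change of frame has determinant one and does not affect
the derivatives of functions on $B$. This proves the first two
statements.

On $S$ we have $Y_j=z\nabla x_j+x_j\nabla z$ and
$\sum_jx_j\nabla x_j=0$. Moreover,
$\sum_j\langle\nabla x_j,\nabla u\rangle^2=\abs{d_Su}^2$. The fields
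$\nabla z$ and $K$ are orthogonal and both have squared length
$1-z^2$. Hence,
\[
\sum_{j=1}^3(Y_ju)^2
=z^2\abs{d_Su}^2+\langle\nabla z,\nabla u\rangle^2
=\abs{d_Su}^2-(Ku)^2.
\]
So, \eqref{eq-metric5} can be written as
\[
\abs{d_Bu}^2+(1+\eps^2)\abs{d_Su}^2-\eps^2(Ku)^2
+2\eps\sum_{j=1}^3(\partial_ju)(Y_ju),
\]
and \eqref{eq-laplace5} follows from \eqref{eq-parts}.
\end{proof}

\begin{theorem}[Failure for generating
sceneries]\label{thm-generating}
Let $n\geq5$ and $\eps>0$. There are open sets $\Omega_1,\Omega_2$
with smooth boundary in $(\IT^{n-2}\times\RP^2,g'_\eps)$ such that
$\1_{\Omega_1}$ and $\1_{\Omega_2}$ are generating and
indistinguishable, but not equivalent. In particular, no isometry maps
$\Omega_1$ onto $\Omega_2$.
\end{theorem}
\begin{proof}
Let $D\subset B$ be as in Lemma \ref{exist-asymmetric}, and put
$\Omega_1=D\times\RP^2$ and $\Omega_2=(-D)\times\RP^2$.

We begin with equality in law. Let $Cu=u\circ(\sigma\times\id)$. Both
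$C$ and $R$ commute with the first three terms of \eqref{eq-laplace5}.
Both anticommute with the last one, for $R$ by Lemma
\ref{anticommute}. Thus, the unitary $CR$ is a link. It matches
$\1_{\Omega_1}$ and $\1_{\Omega_2}$, so that these sceneries are
indistinguishable by Lemma \ref{law-link}.

Next, let $a_j(b)=\sin b_j$. By \eqref{eq-laplace5},
\[
\beta(a_j)=\eps\cos b_j\cdot\Delta_Sq_j,\qquad j\in\{1,2,3\},
\]
where $\Delta_Sq_1=-6x_1z$, $\Delta_Sq_2=-6x_2z$ and
$\Delta_Sq_3=2-6z^2$. Let $f$ be either of the two sceneries. Both
$\1_D$ and $\1_{-D}$ are asymmetric, so Lemma \ref{test} shows that
$\pi$ and the functions $\beta(a_j)$ are $\F_f$-measurable. Since
$\cos b_j\neq0$ almost everywhere, the map
\[
(b,\pm x)\mapsto(b,\,x_1z,\,x_2z,\,z^2)
\]
is $\F_f$-measurable. On the set $\{z\neq0\}$, which has full measure,
it is injective with a continuous inverse. Hence, $f$ is generating.

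Finally, with $h(b)=\cos b_3$ we have
\[
\beta(a_3)=\eps\,h(b)(2-6z^2),\qquad
\beta(a_3\circ\sigma)=-\eps\,h(\sigma(b))(2-6z^2).
\]
These are the identities used in the proof of Proposition
\ref{not-equivalent}, and $m$ is again the product measure. The
comparison of third moments given there shows that the two sceneries
are not equivalent.
\end{proof}

\begin{remark}
In this example the link $CR$ is a unitary on all of $L^2(M)$. It
commutes with the heat semigroup, fixes the constants and carries one
generating scenery to another, but it is not induced by a map of the
manifold. So, these properties cannot replace positivity in the
rigidity theorems of \cite{Are02,ABE12}.
\end{remark}

\begin{thebibliography}{ABE12}

\bibitem[Are02]{Are02}
W.~Arendt, \emph{Does diffusion determine the body?},
J. Reine Angew. Math. \textbf{550} (2002), 97--123.

\bibitem[ABE12]{ABE12}
W.~Arendt, M.~Biegert and A.~F.~M. ter Elst,
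\emph{Diffusion determines the manifold},
J. Reine Angew. Math. \textbf{667} (2012), 1--25.

\bibitem[BK92]{BK92}
M.~I. Belishev and Ya.~V. Kurylev,
\emph{To the reconstruction of a Riemannian manifold via its spectral
data (BC-method)},
Comm. Partial Differential Equations \textbf{17} (1992), 767--804.

\bibitem[BK96]{BK96}
I.~Benjamini and H.~Kesten,
\emph{Distinguishing sceneries by observing the scenery along a random
walk path}, J. Anal. Math. \textbf{69} (1996), 97--135.

\bibitem[BK57]{BK57}
D.~Blackwell and L.~Koopmans,
\emph{On the identifiability problem for functions of finite Markov
chains}, Ann. Math. Statist. \textbf{28} (1957), 1011--1015.

\bibitem[BBI01]{BBI01}
D.~Burago, Yu.~Burago and S.~Ivanov,
\emph{A course in metric geometry},
American Mathematical Society, 2001.

\bibitem[DGR18]{DGR18}
H.~Dell, M.~Grohe and G.~Rattan,
\emph{Lov\'asz meets Weisfeiler and Leman},
Proceedings of ICALP 2018, Article 40.

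\bibitem[FTY14]{FTY14}
H.~Finucane, O.~Tamuz and Y.~Yaari,
\emph{Scenery reconstruction on finite abelian groups},
Stochastic Process. Appl. \textbf{124} (2014), 2754--2770.

\bibitem[Gil59]{Gil59}
E.~J. Gilbert,
\emph{On the identifiability problem for functions of finite Markov
chains}, Ann. Math. Statist. \textbf{30} (1959), 688--697.

\bibitem[Gro20]{Gro20}
R.~Gross, \emph{Brownian motion can feel the shape of a drum},
arXiv:2011.14153.

\bibitem[GG19]{GG19}
R.~Gross and U.~Grupel,
\emph{Indistinguishable sceneries on the Boolean hypercube},
Combin. Probab. Comput. \textbf{28} (2019), 46--60.

\bibitem[How96]{How96}
C.~D. Howard,
\emph{Detecting defects in periodic scenery by random walks on $\IZ$},
Random Structures Algorithms \textbf{8} (1996), 59--74.

\bibitem[Kac66]{Kac66}
M.~Kac, \emph{Can one hear the shape of a drum?},
Amer. Math. Monthly \textbf{73} (1966), 1--23.

\bibitem[KKL01]{KKL01}
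A.~Katchalov, Y.~Kurylev and M.~Lassas,
\emph{Inverse boundary spectral problems},
Chapman \& Hall/CRC, 2001.

\bibitem[KS71]{KS71}
A.~W. Knapp and E.~M. Stein,
\emph{Intertwining operators for semisimple groups},
Ann. of Math. \textbf{93} (1971), 489--578.

\bibitem[LSW18]{LSW18}
D.~Lenz, M.~Schmidt and M.~Wirth,
\emph{Geometric properties of Dirichlet forms under order
isomorphisms}, arXiv preprint, January 2018.

\bibitem[Lin99]{Lin99}
E.~Lindenstrauss, \emph{Indistinguishable sceneries},
Random Structures Algorithms \textbf{14} (1999), 71--86.

\bibitem[Mat99]{Mat99}
H.~Matzinger,
\emph{Reconstructing a three-color scenery by observing it along a
simple random walk path},
Random Structures Algorithms \textbf{15} (1999), 196--207.

\bibitem[SW71]{SW71}
E.~M. Stein and G.~Weiss,
\emph{Introduction to Fourier analysis on Euclidean spaces},
Princeton University Press, 1971.

\bibitem[Tat95]{Tat95}
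D.~Tataru,
\emph{Unique continuation for solutions to PDE's; between
H\"ormander's theorem and Holmgren's theorem},
Comm. Partial Differential Equations \textbf{20} (1995), 855--884.

\end{thebibliography}

\end{document}
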